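\documentclass[a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lemm}[teor]{Lemma}
\newtheorem{defi}[teor]{Definition}
\theoremstyle{definition}
\newtheorem{osse}[teor]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\fhi}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\de}{\partial}
\newcommand{\dual}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[1]{\par\medskip\noindent\textbf{#1}~~}
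\newcommand{\sub}[1]{\par\smallskip\noindent\textsl{#1}~}

\begin{document}

\title{On the energy equality for the strongly damped\\ wave equation with constraint}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The strongly damped wave equation with constraint is known to have global weak solutions obeying an energy inequality. We prove, in any dimension, that every weak solution has a strongly continuous velocity and satisfies the energy \emph{equality} in two cases: when the potential is infinite at the ends of the admissible interval, and, for an arbitrary potential, when the initial displacement lies in an explicit residual set. Exceptional data cannot be avoided. For the double obstacle potential in dimension at most three, we construct $C^\infty$ data for which \emph{no} weak solution satisfies the energy equality, however short the time interval.
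\end{abstract}

\noindent{\bf Key words:}~~wave equation, strong damping, obstacle, energy equality, parabolic potential.

\vspace{2mm}
\noindent{\bf AMS (MOS) subject classification:} 35L05, 35L85, 74D10, 74M20.

\section{Introduction}

We are concerned with the balance of energy for the inclusion
\begin{equation}\label{eqn}
 u_{tt}-\Delta u_t-\Delta u+\beta(u)-\lambda u\ni g
 \quad\text{in } Q=(0,T)\times\Omega,
\end{equation}
where $\Omega\subset\RR^N$ is a smooth bounded domain, $\lambda\ge0$, and homogeneous Dirichlet or Neumann conditions are imposed. The graph $\beta$ is the subdifferential of a convex potential $j$ that confines $u$ to $[-1,1]$. One may think of a Kelvin--Voigt membrane moving between two walls, or of a phase parameter with inertia. A model case is the double obstacle potential, for which $j$ is the indicator function $I_{[-1,1]}$ and $\lambda=1$. Multiplying \eqref{eqn} formally by $u_t$, one finds that the energy
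\begin{equation}\label{defE}
 \cE(u,u_t)=\int_\Omega\Big(\frac12|u_t|^2+\frac12|\nabla u|^2+j(u)-\frac\lambda2u^2\Big)\,dx
\end{equation}
changes only through viscous dissipation and the work of $g$. The reaction of the constraint, however, is merely a measure, and $u_t$ may jump where this measure acts.

Early existence results for a viscous membrane and an obstacle can be found in \cite{JMNS}; see also \cite{AC}. For a general constraint, Bonetti, Rocca, Scala and Schimperna \cite{BRSS} constructed global weak solutions from all data of finite energy. Their solutions satisfy an energy inequality starting from almost every time, and their velocity has bounded variation in a negative order space. Equality was left open \cite[Rem.~3.2]{BRSS}. The extension of the method to adhesive contact \cite{SS} also gives an inequality. For contact at the \emph{boundary} of a Kelvin--Voigt body, Petrov and Schatzman \cite{PS} and Stewart \cite{St} showed that the energy losses are purely viscous. A distributed constraint behaves differently, since a portion of positive mass can hit it at a single instant. For a string, Muha and Trifunovi\'c \cite{MT} constructed inelastic solutions whose energy balance contains an additional nonnegative measure.

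Two questions thus arise. When do all weak solutions satisfy the energy equality? And is there always at least one that does, as elastic rebounds in the spatially homogeneous problem suggest? Our answers are the following.\\[2mm]
$(i)$~~All weak solutions satisfy the equality, for all data, if and only if $j(\pm1)=+\infty$. For any other potential they all satisfy it, whatever the initial velocity and the force, as soon as the initial displacement is \emph{rough} in an explicit sense. This condition is generic among displacements of finite energy. In both cases $u\in C^1([0,T];L^2(\Omega))$.\\[1mm]
$(ii)$~~For the double obstacle potential and $N\le3$, there are smooth data for which no weak solution satisfies the equality.\\[2mm]
For $(i)$, we separate the two sides of the constraint with capacitary cutoffs. The reaction then has finite energy in the sense of parabolic potential theory (cf.~\cite{Pi}). A stopping time argument shows that, if almost every material point avoids the values $\pm1$, the time increments of $u_t$ have vanishing quadratic variation. This gives the energy equality, much as in Onsager-type criteria for fluids \cite{CET}.

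For $(ii)$, we use an instability. A flat portion of the membrane that hits the wall with no rebound loses its kinetic energy in the impact. After an arbitrarily small tilt, a fast contact front forms instead, and viscosity dissipates almost all that energy. We arrange flat impacts at times decreasing to zero, in such a way that a rebound at any of them tilts all the later ones. Energy balance would then require a rebound exactly when none has occurred before, which is impossible. This is the logical pattern of Yablo's paradox \cite{Ya}. Impacts accumulating from the right are a classical source of nonuniqueness in finite dimensions \cite{Sc,Ba}; here they produce nonexistence.

Section~\ref{sec:main} contains the definitions and the statements. The two main theorems are proved in Sections~\ref{sec:pos} and~\ref{sec:neg}, and the latter closes with remarks on their assumptions.

\section{Preliminary notions and main results}\label{sec:main}

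We use the framework of \cite{BRSS}. Let $H=L^2(\Omega)$, with scalar product $(\cdot,\cdot)$ and norm $\|\cdot\|$. Let $V=H^1_0(\Omega)$ or $V=H^1(\Omega)$ according to the boundary condition, and let $A$ be the corresponding realization of $-\Delta$ in $H$. We write $\Gamma=\de\Omega$, $\cV_t=H^1(0,t;H)\cap L^2(0,t;V)$, $\cV=\cV_T$, and $J(z)=\int_\Omega j(z)$. The standing assumptions are
\begin{gather}
 \beta=\de j,\quad j:\RR\to[0,+\infty]\text{ convex and l.s.c.},\quad j(0)=0,\quad \overline{D(j)}=[-1,1],\quad\lambda\ge0,\label{hp1}\\
 g\in L^2(0,T;H),\qquad u_0\in\cK:=\{z\in V:\ J(z)<\infty\},\qquad u_1\in H.\label{hp2}
\end{gather}
Since $j:[-1,1]\to[0,+\infty]$ is continuous, $\cK$ is complete for the distance $\|z-z'\|_V+\|j(z)-j(z')\|_{L^1(\Omega)}$.

\begin{defi}\label{def:sol}
Let $u\in W^{1,\infty}(0,T;H)\cap H^1(0,T;V)$, with a representative of $u_t$ defined at all times, $u(0)=u_0$ and $u_t(0)=u_1$. We call $u$ a {\rm weak solution} if, for every $t\in(0,T]$, the functional $\xi_{(t)}\in\cV_t'$ given by
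\begin{equation}\label{weak}
 \dual{\xi_{(t)},\fhi}=\int_0^t\big[(u_t,\fhi_t)-(\nabla u_t+\nabla u,\nabla\fhi)+(g+\lambda u,\fhi)\big]
 +(u_1,\fhi(0))-(u_t(t),\fhi(t))
\end{equation}
satisfies
\begin{equation}\label{subd}
 \dual{\xi_{(t)},z-u}+\int_0^tJ(u)\le\int_0^tJ(z)\qquad\text{for all }z\in\cV_t.
\end{equation}
\end{defi}

We write $\xi=\xi_{(T)}$. The choice $z=0$ gives $j(u)\in L^1(Q)$, hence $|u|\le1$. The choice $z=\pm\fhi/(2\|\fhi\|_\infty)$ gives $|\dual{\xi_{(t)},\fhi}|\le C\|\fhi\|_\infty$, so $\xi_{(t)}$ is represented by a finite measure. The other conditions in \cite[Def.~2.2]{BRSS} follow by testing \eqref{weak}, so the two notions of solution agree. We recall the existence result of that paper.

\begin{teor}[{\cite[Thm.~2.5]{BRSS}}]\label{teo:old}
Under \eqref{hp1}--\eqref{hp2} there is a weak solution such that
\begin{equation}\label{ineq}
 \cE(u(t),u_t(t))+\int_s^t\|\nabla u_t\|^2\le\cE(u(s),u_t(s))+\int_s^t(g,u_t)
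\end{equation}
for $s=0$ and for almost every $s\in(0,T)$, and for every $t\in(s,T]$.
\end{teor}

For almost every $x$ the function $u(\cdot,x)$ lies in $H^1(0,T)$. Hence the sets
\[
 Z_\pm=\{x\in\Omega:\ u(t,x)=\pm1\text{ for some }t\in[0,T]\},\qquad Z=Z_+\cup Z_-,
\]
are defined up to null sets.

\begin{defi}
Put $D_rz(x)=r^{-2}|B_r|^{-1}\int_{B_r(x)}(z(y)-z(x))\,dy$. A function $z\in\cK$ is {\rm rough} if
\[
 \liminf_{r\searrow0}D_rz(x)=-\infty\quad\text{and}\quad\limsup_{r\searrow0}D_rz(x)=+\infty
 \qquad\text{for a.e. }x\in\Omega.
\]
\end{defi}

Our first result applies to all weak solutions, and in particular to those of Theorem~\ref{teo:old}.

\begin{teor}\label{teo:pos}
Let $N\ge1$ and assume \eqref{hp1}--\eqref{hp2}.
\begin{itemize}
\item[(a)] If a weak solution satisfies $|Z|=0$, then $u_t\in C([0,T];H)$, $J(u)\in C([0,T])$, and
\begin{equation}\label{equal}
 \cE(u(t),u_t(t))+\int_s^t\|\nabla u_t\|^2=\cE(u(s),u_t(s))+\int_s^t(g,u_t)
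\end{equation}
for all $0\le s\le t\le T$.
\item[(b)] If $j(-1)=j(1)=+\infty$, or if $u_0$ is rough, then every weak solution satisfies $|Z|=0$.
\item[(c)] The rough functions contain a dense $G_\delta$ subset of $\cK$.
\end{itemize}
\end{teor}

The second result shows that, for general data, no choice of the solution turns \eqref{ineq} into an equality.

\begin{teor}\label{teo:neg}
Let $N\le3$, $j=I_{[-1,1]}$ and $\lambda=1$, with either boundary condition. Let $u_1=0$, and let $u_0\in C^\infty(\overline\Omega)\cap D(A)$ satisfy $-1\le u_0\le0$, with $u_0=-1$ on some ball. Then there is $g\in C^\infty(\overline Q)$ with the following properties.
\begin{itemize}
\item[(a)] For no $T_0\in(0,T]$ is there a weak solution on $(0,T_0)$ satisfying \eqref{equal} for $s=0$ and almost every $t\in(0,T_0)$.
\item[(b)] For every solution as in Theorem~\ref{teo:old}, inequality \eqref{ineq} with $s=0$ is strict for all $t\in(0,T]$.
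\end{itemize}
\end{teor}

\section{Proof of Theorem~\ref{teo:pos}}\label{sec:pos}

\noindent\textbf{Step 1. A lemma on parabolic potentials.}~~%
Let $K$ be the heat kernel of $\RR^N$. Set $G(t,x)=\frac12e^{-|t|}K(|t|,x)$ for $t\ne0$, and $G(0,\cdot)=0$. Let
\[
 \cW=L^2(\RR;H^1(\RR^N))\cap H^1(\RR;H^{-1}(\RR^N)),
\]
and denote the dual norm by $\|\cdot\|_*$. The Fourier transform of $G$ is $(1+|k|^2)/((1+|k|^2)^2+\omega^2)$, so convolution with $G$ is the Riesz isomorphism from $\cW'$ to $\cW$. For dyadic $r\le1$, divide $\RR^{1+N}$ into half-open boxes $R=I\times S$, where $I$ is a dyadic interval of length $r^2$ and $S$ a dyadic cube of side $r$. For a measure $\nu\ge0$ put
\[
 q_r(\nu)=r^{-N}\sum_R\nu(R)^2.
\]

\begin{lemm}\label{lem:pot}
Let $\mu\ge0$ be a finite measure with compact support such that $\int\fhi\,d\mu\le C\|\fhi\|_\cW$ for all smooth nonnegative $\fhi\in\cW$.
\begin{itemize}
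\item[(i)] Every measure $0\le\nu\le\mu$ lies in $\cW'$, and $q_r(\nu)\le C\|\nu\|_*^2$. Moreover, $\|\mu|_E\|_*\to0$ as $\mu(E)\to0$.
\item[(ii)] If the singular part of $\mu$ is concentrated on $\RR\times Z_0$, with $|Z_0|=0$, then $q_r(\mu)\to0$ as $r\to0$.
\end{itemize}
\end{lemm}

\begin{proof}
(i) Let $\varrho_r\ge0$ be an even mollifier at scale $r$ in space and $r^2$ in time, and put $G_r=\varrho_r*G*\varrho_r$. Testing with $G_r*\nu\ge0$ gives
\[
 \|\varrho_r*\nu\|_*^2=\int G_r*\nu\,d\nu\le C\|\varrho_r*\nu\|_* .
\]
Hence $\|\nu\|_*\le C$. By scaling, $G_r(p-p')\ge cr^{-N}$ when $p,p'$ lie in the same box, which gives the bound on $q_r$. Fatou's lemma also gives
\begin{equation}\label{pair}
 \iint G(p-p')\,d\mu(p)\,d\mu(p')<\infty.
\end{equation}
Since $G_r\ge0$, the scalar product in $\cW'$ of two nonnegative measures is nonnegative. If $\mu(E_n)\to0$, then $\mu|_{E_n}\rightharpoonup0$ in $\cW'$, and so $\|\mu|_{E_n}\|_*^2\le(\mu|_{E_n},\mu)_*\to0$.

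(ii) The functional $q_r^{1/2}$ is subadditive, and $q_r=O(r^2)$ for a finite measure with bounded density. By (i), the claim follows for the absolutely continuous part of $\mu$. We may thus assume that $\mu$ is concentrated on $\RR\times Z_0$.

Fix $\theta>0$, and call a box $R_0=I_0\times S_0$ of the grid \emph{heavy} if $\mu(R_0)>2\theta|S_0|$. From each heavy box we build a tree. Let $R=I\times S$ be one of its boxes, where $S$ has side $\ell$ and $|I|\le\ell^2$. If $\mu(R)\le\theta|S|$, we stop. Otherwise, by averaging, there is a time $\bar t$ such that $I'=I\cap[\bar t-\ell^2/8,\bar t+\ell^2/8]$ satisfies
\begin{equation}\label{discard}
 \mu\big((I\setminus I')\times S\big)\le\frac1{\theta\ell^N}\,
 (\mu\otimes\mu)\big\{((t,x),(t',x'))\in R\times R:\ |t-t'|>\ell^2/8\big\}.
\end{equation}
We discard $(I\setminus I')\times S$ and take as children the boxes $I'\times S'$, with $S'$ a dyadic child of $S$.

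The boxes at which we stop have disjoint spatial projections. Their total mass is therefore at most $\theta|S_0|\le\mu(R_0)/2$. Let $\pi$ be the spatial marginal of the part of $\mu|_{R_0}$ that survives in all generations. In each generation there is at most one box above each cube, so
\[
 \sum_{S\text{ of side }\ell}\frac{\pi(S)^2}{|S|}\le2q_\ell(\mu)\le C .
\]
Thus $\pi$ has an $L^2$ density. Being concentrated on $Z_0$, it vanishes. Consequently at least half of the mass of $R_0$ is discarded.

On the pairs in \eqref{discard} we have $G\ge c\ell^{-N}$, and each pair occurs for at most two values of $\ell$. The union $E_r$ of the heavy boxes then satisfies, by \eqref{pair},
\[
 \mu(E_r)\le\frac C\theta\iint_{0<|t-t'|\le r^2}G(t-t',x-x')\,d\mu\,d\mu\to0 .
\]
Finally, $q_r(\mu)\le2\theta\mu(\RR^{1+N})+C\|\mu|_{E_r}\|_*^2$. We let $r\to0$ and then $\theta\to0$.
\end{proof}

\step{Step 2. Localization of the reaction.}
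Let $u$ be any weak solution. Write $v=u_t$, $w=u+v$, $f=g+\lambda u$ and $\cB=H^1(Q)\cap L^\infty(Q)$. Let $0\le\fhi\in\cV\cap\cB$ and $\psi\in\cB$. Taking $z=u+\eps\fhi(\psi-u)$ in \eqref{subd}, with $\eps$ small, and using convexity, we get
\begin{equation}\label{loc}
 \dual{\xi,\fhi(\psi-u)}\le\iint_Q\fhi\,\big(j(\psi)-j(u)\big).
\end{equation}
Put $c_0=\max j(\pm1/2)$ and $\Lambda(\fhi)=\dual{\xi,\fhi u}+c_0\iint_Q\fhi$. Applied to $\pm\psi/(2\|\psi\|_\infty)$, \eqref{loc} yields
\begin{equation}\label{dom}
 |\dual{\xi,\fhi\psi}|\le2\|\psi\|_\infty\Lambda(\fhi).
\end{equation}
In particular $\Lambda$ is a positive functional.

Choose $\phi_n\in C^\infty(\overline Q)$ tending to $u$ in $H^1(0,T;H^1(\Omega))$, and set $Y_n(x)=\max_t|u-\phi_n|(t,x)$. We have
\begin{equation}\label{maxH1}
 \big\|\max_t|z(t,\cdot)|\big\|_{H^1(\Omega)}\le C\|z\|_{H^1(0,T;H^1(\Omega))},
\end{equation}
because $|\nabla\max_t|z||\le\max_t|\nabla z|$ for smooth $z$. Hence $Y_n\to0$ in $H^1(\Omega)$. Let $e_n$ be the function of least $H^1$ norm above $\min\{4Y_n,1\}$. Then $0\le e_n\le1$, $e_n\to0$ in $H^1(\Omega)$, and $(e_n,\eta)_{H^1}\ge0$ whenever $\eta\ge0$. The choice $\eta=(1-e_n)z^2$, with $z$ smooth, gives
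\[
 \|z\nabla e_n\|^2\le\tfrac14\|z\|^2+2\|z\nabla e_n\|\,\|\nabla z\|,
 \qquad\text{so that}\qquad\|z\nabla e_n\|\le2\|z\|_{H^1}.
\]
Define $\chi_n=1-e_n$ in the Neumann case, and $\chi_n=(1-e_n)\min\{1,(n\dist(\cdot,\Gamma)-1)^+\}$ in the Dirichlet case. Multiplication by $\chi_n$ is bounded from $H^1(\Omega)$ to $V$. It is bounded on $V$ uniformly in $n$, by Hardy's inequality in the Dirichlet case. Along a subsequence, $\chi_n\to1$ almost everywhere.

We now fix $n$ and write $\chi,\phi$ for $\chi_n,\phi_n$. Constants may depend on $n$. Where $\chi>0$, the function $u-\phi$ agrees with its truncation at height $1/4$. Thus \eqref{dom} gives $|\dual{\xi,\chi\fhi(u-\phi)}|\le\frac12\Lambda(\chi\fhi)$, and therefore
\begin{equation}\label{key}
 \Lambda(\chi\fhi)\le2\dual{\xi,\chi\phi\fhi}+2c_0\iint_Q\fhi\qquad\text{for }0\le\fhi\in\cB.
\end{equation}

Let $\cR$ be the extension operator from $\Omega$ to $\RR^N$ given by even reflection across $\Gamma$ and a nonnegative cutoff. Its $L^2$ adjoint has the form $\cR^*\fhi=\fhi+\gamma\,\fhi\circ\varsigma$, where $\varsigma$ is the reflection and $\gamma\ge0$ is smooth and supported near $\Gamma$. Both operators are bounded in $L^2$ and in $H^1$. Let $\mu_0\ge0$ be the measure on $\overline Q$ representing $\fhi\mapsto\Lambda(\chi\fhi)$ on $C^\infty(\overline Q)$. For smooth $\fhi$ on $\RR^{1+N}$ put
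\[
 \int\fhi\,d\mu=\int\cR^*\fhi\,d\mu_0,\qquad\int\fhi\,d\cT=\dual{\xi,\chi\cR^*\fhi}.
\]
By \eqref{dom}, $\cT$ is a signed measure with $|\cT|\le2\mu$.

The measure $\mu$ satisfies the assumption of Lemma~\ref{lem:pot}. Indeed, apply \eqref{key} to $\cR^*\fhi$ and expand by \eqref{weak}. The term containing $\fhi_t$ is a multiple of $\int_0^T\!\int_{\RR^N}\cR(\chi\phi v)\,\fhi_t$, and $\cR(\chi\phi v)\in L^2(0,T;H^1(\RR^N))$. The other terms are bounded by the norms of $\fhi$ in $L^2(\RR;H^1)$ and $L^\infty(\RR;L^2)$, hence by $C\|\fhi\|_\cW$.

Again by \eqref{weak}, the function $y=\cR(\chi v)\in L^2(0,T;H^1(\RR^N))\cap L^\infty(0,T;L^2(\RR^N))$ solves
\begin{equation}\label{eqy}
 y_t=F-\cT\quad\text{in }(0,T)\times\RR^N,\qquad\text{with }F\in L^2(0,T;H^{-1}(\RR^N)).
\end{equation}

\step{Step 3. Time increments of the velocity.}
Let $\Pi_r$ be convolution in $x$ with an even mollifier at scale $r$. Plancherel's theorem and dominated convergence give $y-\Pi_ry=o(r)$ and $\Pi_rF=o(1/r)$ in $L^2((0,T)\times\RR^N)$. Expanding the square, we also have
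\[
 \int_\RR\big\|\Pi_r\,\mu([t,t+r^2]\times\cdot)\big\|^2_{L^2(\RR^N)}\,dt\le Cr^2q_r(\mu).
\]
We estimate the increments of $\Pi_ry$ by \eqref{eqy} and obtain
\begin{equation}\label{incr}
 \sup_{0<\sigma\le r^2}\int_0^{T-\sigma}\|\chi(v(t+\sigma)-v(t))\|^2\,dt\le Cr^2q_r(\mu)+o(r^2).
\end{equation}
Extend $u$ by $u(0)$ and $u(T)$ outside $[0,T]$. For $\sigma=\pm r^2$ put $v_\sigma=(u(\cdot+\sigma)-u)/\sigma$. Then $v-v_\sigma$ is an average of increments of $v$, and $\sigma\de_tv_\sigma$ is an increment of $v$. By \eqref{incr}, for every $\rho\in C_c(0,T)$,
\begin{equation}\label{comm}
 \iint_Q\chi^2|v-v_\sigma||\de_tv_\sigma|\le C,\qquad
 \iint_Q|\rho|\chi^2|v-v_\sigma||\de_tv_\sigma|\le Cq_r(\mu)+o(1).
\end{equation}
For the first bound we also used Lemma~\ref{lem:pot}(i) and, near $t=0,T$, the fact that $v\in L^\infty(0,T;H)$.

\step{Step 4. The potential energy.}
Take $\fhi=\chi|v_\sigma|$ in \eqref{key} and expand by \eqref{weak}. The functions $v_\sigma$ are bounded in $L^2(0,T;V)\cap C([0,T];H)$, so the only term requiring attention is
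\[
 \iint_Q\chi^2\phi\,v\,\de_t|v_\sigma|
 =\iint_Q\chi^2\phi\,(v-v_\sigma)\de_t|v_\sigma|+\frac12\iint_Q\chi^2\phi\,\de_t(v_\sigma|v_\sigma|).
\]
This is bounded, by \eqref{comm} and an integration by parts. Hence $\Lambda(\chi^2|v_\sigma|)\le C$.

Let $\kappa(z)=\min\{|b|:b\in\beta(z)\}$ for $|z|<1$, and $\kappa(\pm1)=0$. Taking $\psi=(1-\eps)u$ in \eqref{loc}, dividing by $\eps$ and using Fatou's lemma, we get $\iint_Q\fhi|u|\kappa(u)\le\Lambda(\fhi)$. We apply this to $\fhi=\chi^2|v_\sigma|$ and let $\sigma\to0$. Since $\kappa$ is bounded near $0$, it follows that $\chi^2\kappa(u)|v|\in L^1(Q)$. The chain rule for the Lipschitz functions obtained by truncating $j'$ now gives, for almost every $x$ with $\chi(x)>0$,
\[
 |j(u(t,x))-j(u(s,x))|\le\int_s^t\kappa(u)|v|<\infty\qquad\text{for all }0\le s\le t\le T.
\]
Here one starts from $s=0$, where $j(u_0(x))<\infty$. There are two consequences. First,
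\begin{equation}\label{contJ}
 t\mapsto\int_\Omega\chi^2j(u(t))\quad\text{is continuous on }[0,T].
\end{equation}
Second, since $n$ is arbitrary, $j(u(\cdot,x))$ is bounded for almost every $x\in\Omega$. Thus $|Z|=0$ when $j(\pm1)=+\infty$, which is the first case of (b).

\step{Step 5. Continuity of the velocity.}
In this step and the next we assume $|Z|=0$. For $\delta\in(0,1)$ let $\zeta=(1-\delta-\max_t|u|)^+$. This function lies in $H^1(\Omega)$ by \eqref{maxH1}, and $|\{\zeta=0\}|\to0$ as $\delta\to0$. In \eqref{loc}, take as $\psi$ the truncation of $u$ at height $1-\delta$, multiplied by $1+\delta$. We obtain
\[
 \Lambda(\chi\zeta\fhi)\le C_\delta\iint_Q\fhi\qquad\text{for }0\le\fhi\in C^\infty(\overline Q).
\]
Let $0\le\zeta_i\le1$ be smooth functions tending to $\zeta$ in $H^1(\Omega)$ and almost everywhere, and put $\tilde\zeta=\liminf\zeta_i$. Since $\chi\zeta_i\fhi u\to\chi\zeta\fhi u$ in $\cV$, Fatou's lemma gives $\tilde\zeta\mu_0\le C_\delta\,dt\,dx$. The singular part of $\mu_0$ is therefore concentrated on $[0,T]\times\{\tilde\zeta=0\}$. Intersecting these sets along a sequence $\delta\to0$, and reflecting, we see that Lemma~\ref{lem:pot}(ii) applies. Hence
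\begin{equation}\label{qzero}
 q_r(\mu)\to0 .
\end{equation}

By the Cauchy--Schwarz inequality, $\mu(\{t\}\times\RR^N)^2\le Cq_r(\mu)$. So neither $\mu$ nor $\cT$ charges any time slice, including $t=0$. By \eqref{weak}, $y$ has a weakly continuous representative with $y(0)=\cR(\chi u_1)$. Let $\cA=1-\Delta$ on $\RR^N$ and $\eta\in C_c^\infty(\RR^N)$. Test \eqref{eqy} on $(s,t)$ with $\tau\mapsto e^{-(t-\tau)\cA}\eta$. This function is dominated by $\tau\mapsto e^{-|t-\tau|\cA}|\eta|$, which is continuous and has norm at most $C\|\eta\|_{L^2}$ in $\cW$. We deduce
\[
 \|y(t)-e^{-(t-s)\cA}y(s)\|_{L^2}\le C\|F+\cA y\|_{L^2(s,t;H^{-1})}+C\big\|\mu|_{(s,t)\times\RR^N}\big\|_* .
\]
By Lemma~\ref{lem:pot}(i), the right hand side tends to zero uniformly as $t-s\to0$. Since the semigroup is strongly continuous, so is $y$.

As $\chi_n\to1$ and $v\in L^\infty(0,T;H)$, it follows that $v$ has a weakly continuous representative $\bar v$, with $\bar v(0)=u_1$ and $\chi_n\bar v\in C([0,T];H)$ for all $n$. This is the representative occurring in Definition~\ref{def:sol}. To see it, fix $t>0$ and let $\fhi(\tau)=\eps^{-1}(\tau-t+\eps)^+\zeta\eta$, where $\eta\in C_c^\infty(\Omega)$ and $|\eta|\le1$. For $\tau\le t$ we have $|u\pm\fhi|\le1-\delta$ wherever $\fhi\ne0$, so \eqref{subd} gives $|\dual{\xi_{(t)},\fhi}|\le C_\delta\eps$. Letting $\eps\to0$ in \eqref{weak}, we find $(\bar v(t)-u_t(t),\zeta\eta)=0$. Since $\eta$ and $\delta$ are arbitrary, $u_t(t)=\bar v(t)$.

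\step{Step 6. The energy equality.}
Let $0\le\rho\in C_c^\infty(0,T)$ and $\sigma=\pm r^2$. As in Step~4, write $v\,\de_tv_\sigma=(v-v_\sigma)\de_tv_\sigma+\frac12\de_t(v_\sigma^2)$. By \eqref{weak}, \eqref{comm} and \eqref{qzero}, for either sign of $\sigma$,
\[
 \dual{\xi,\rho\chi^2v_\sigma}\to X:=\frac12\iint_Q\rho'\chi^2v^2-\iint_Q\rho\,\nabla w\cdot\nabla(\chi^2v)+\iint_Q\rho f\chi^2v .
\]
On the other hand, \eqref{loc} with $\psi=u(\cdot+\sigma)$ gives
\[
 \sigma\dual{\xi,\rho\chi^2v_\sigma}\le\iint_Q\big(\rho(t-\sigma)-\rho(t)\big)\chi^2j(u).
\]
Dividing by $\sigma$ and using both signs, we conclude that $X=-\iint_Q\rho'\chi^2j(u)$. By \eqref{contJ} and Step~5, for every $t\in[0,T]$ and every $n$,
\[
 \Big[\int_\Omega\chi_n^2\Big(\frac{v^2}2+j(u)\Big)\Big]_0^t+\int_0^t(\nabla w,\nabla(\chi_n^2v))=\int_0^t(f,\chi_n^2v).
\]
Now $\chi_n^2v\rightharpoonup v$ in $L^2(0,T;V)$, by the uniform bound of Step~2. Fatou's lemma shows that $J(u(t))<\infty$, and dominated convergence then gives \eqref{equal}.

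The functions $\frac12\|v(t)\|^2$ and $J(u(t))$ are lower semicontinuous, and their sum is continuous by \eqref{equal}. Hence both are continuous. Together with weak continuity this gives $v\in C([0,T];H)$, and (a) is proved.

\step{Step 7. Rough data.}
Let $u$ again be any weak solution, and put $Y=e^t(u+1)-(u_0+1)$. In the sense of distributions in $Q$,
\[
 \de_t(Y_t-\Delta Y)=e^t(w+1+v+f-\xi),
\]
which is a finite measure. Moreover $Y(0)=0$ and $Y_t\in L^\infty(0,T;H)$. We integrate from Lebesgue times $t_i\to0$ along which $Y_t(t_i)$ converges weakly in $H$. This gives a finite measure $\nu\ge0$ on $\Omega$ such that
\[
 \Delta Y(t)\le Y_t(t)+\nu\qquad\text{for a.e. }t .
\]

We claim that $P=\min_{t\in[0,T]}Y(t,\cdot)$ satisfies $\Delta P\le\nu$. Let $Y^\eps,\nu^\eps$ be mollifications in $x$, considered on a compact subset of $\Omega$. Put
\[
 W_k=1+\int_0^Te^{-kY^\eps}dt,\qquad P_k=-k^{-1}\log W_k .
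\]
Differentiating twice and using the Cauchy--Schwarz inequality, we find
\[
 \Delta P_k\le\frac1{W_k}\int_0^Te^{-kY^\eps}\Delta Y^\eps\,dt
 \le\nu^\eps+\frac{1-e^{-kY^\eps(T)}}{kW_k}\le\nu^\eps+\frac1k .
\]
As $k\to\infty$, $P_k\to\min_tY^\eps$ boundedly, because $Y^\eps(0)=0$. As $\eps\to0$, $\min_tY^\eps\to P$ in $L^2_{\rm loc}$. The claim follows.

The mean value formula now gives $D_rP(x)\le C\sup_s s^{-N}\nu(B_s(x))$ at Lebesgue points of $P$. The right hand side is finite almost everywhere. The function $u_0+1+P=\min_te^t(u+1)$ is nonnegative and vanishes on $Z_-$. Thus, for almost every $x\in Z_-$, we have $D_ru_0(x)\ge-D_rP(x)$, which is bounded below as $r\to0$. If $u_0$ is rough, then $|Z_-|=0$. The same argument applies to $-u$, and (b) is proved.

\step{Step 8. Genericity.}
Let $O_n^\pm$ consist of those $z\in\cK$ for which the set
\[
 \big\{x:\ \pm D_rz(x)>n\text{ for some rational }r<\min\{1/n,\dist(x,\Gamma)\}\big\}
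\]
has measure larger than $|\Omega|-1/n$. The displayed sets decrease with $n$, so a function lying in all the $O_n^\pm$ is rough. Each $O_n^\pm$ is open, by Fatou's lemma along almost everywhere convergent subsequences.

Smooth functions $z\in V$ with $\max|z|<1$ are dense in $\cK$: multiply by $1-\eps$ and then regularize. Given such a $z$, let $z_k=z+k^{-3/2}\eta(x)p(kx_1)$. Here $\eta\in C_c^\infty(\Omega)$ equals $1$ outside a set of small measure, and $p$ is smooth and periodic, with $\pm p''\ge1$ outside a small fraction of its period. Then $z_k\to z$ in $\cK$, while $\pm\Delta z_k\ge\sqrt k-C$ on a set of measure larger than $|\Omega|-1/n$. Since $D_rz_k\to\Delta z_k/(2N+4)$ as $r\to0$, we have $z_k\in O_n^\pm$ for large $k$. Baire's theorem gives (c).\qed

\section{Proof of Theorem~\ref{teo:neg}}\label{sec:neg}

Put $\cP z=z_{tt}-\Delta z_t-\Delta z-z$ and $\cL=\de_t-\Delta-2$. We shall use the identity
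\begin{equation}\label{fact}
 e^t\cP z=\de_t\cL(e^tz).
\end{equation}
Reductions of this kind to a heat equation are classical in viscoelasticity (cf.~\cite{Pe}).

We also need two gradient estimates. Let $0<U\le M$ solve the heat equation in $(-\vartheta,0]\times B_R$. Then, on $\{0\}\times B_{R/2}$ and with $C=C(N,R,\vartheta)$,
\begin{align}
 |\nabla\log U|^2-\alpha\,\de_t\log U&\le C/(\alpha-1)\qquad\text{for }1<\alpha\le2,\label{LY}\\
 |\nabla\log U|&\le C\big(1+\log(M/U)\big).\label{SZ}
\end{align}
These are due to Li and Yau \cite[Thm.~1.2]{LY} and to Souplet and Zhang \cite[Thm.~1.1]{SZ}, respectively. Since $\de_t\log U=\Delta\log U+|\nabla\log U|^2$, the choice $\alpha-1=(1+|\nabla\log U|)^{-1}$ in \eqref{LY} gives
\begin{equation}\label{LY2}
 \Delta\log U\ge-C_0(1+|\nabla\log U|),\qquad C_0=C_0(N,R,\vartheta).
\end{equation}

\step{Step 1. Dissipation in a tilted impact.}
Fix $B=B_R(0)$ and $\vartheta\in(0,1)$. Let $a$ be a positive multiple of $\exp(-1/(1-|x|^2/r_0^2))$, extended by zero for $|x|\ge r_0$. Direct differentiation gives $-\Delta\log a\ge r_0^{-2}+(2r_0)^{-1}|\nabla\log a|$ on $\{a>0\}$. We can therefore fix $r_0<R/8$, independently of the multiple, so that
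\begin{equation}\label{profile}
 -\Delta\log a\ge2+C_0(3+|\nabla\log a|)\qquad\text{on }\{a>0\}.
\end{equation}
We call a function $h\in C([-\vartheta,\vartheta]\times\overline B)\cap H^1(-\vartheta,\vartheta;H^1(B))$ \emph{admissible} if:
\begin{itemize}
\item $0\le h\le6$, and $h>0$ in $[-\vartheta,0]\times B$;
\item $\cL h=m-a\one_{\{t>0\}}$, where $m\in L^2$ is nondecreasing in $t$;
\item $m=0$ almost everywhere on $\{(t,x):\min_{t'\le t}h(t',x)>0\}$.
\end{itemize}

\begin{lemm}\label{lem:tilt}
For every $\sigma\in(0,\vartheta)$ there is $\delta>0$ such that every admissible $h$ with $\|h\|_{L^2((-\vartheta,0)\times B)}\le\delta$ satisfies
\[
 \int_0^\sigma\!\!\int_B|\nabla h_t|^2\ge\frac12\int_Ba^2-\sigma.
\]
\end{lemm}

\begin{proof}
Take a sequence of admissible functions tending to zero in $L^2((-\vartheta,0)\times B)$. It suffices to prove that the lower limit of the left hand side is at least $\frac12\int_Ba^2$. We omit the index of the sequence. Constants do not depend on it, and our assertions hold for large values of it.

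\sub{The free motion.}
For $t<0$ we have $m=0$. Hence $e^{-2t}h$ is positive and caloric there, and $h_0=h(0,\cdot)$ tends to zero in $C^\infty_{\rm loc}(B)$. For $\gamma\in(0,1)$ and $x\in B_{R/4}$, integration of \eqref{SZ} gives $h_0\le Ch_0(x)^{1-\gamma/2}$ on a ball about $x$ of fixed radius $r_\gamma$. Interpolating on that ball with the uniform bounds on high derivatives, we obtain
\begin{equation}\label{derh}
 |D^ih_0|\le C_{i,\gamma}\,h_0^{1-\gamma}\qquad\text{in }B_{R/4}.
\end{equation}
Let $P\ge0$ solve $\cL P=m$ in $(0,\vartheta)\times B_{R/2}$ with zero initial and boundary values, and put $\psi=h-P$. Then $\cL\psi=-a$ and $\psi(0)=h_0$. The maximum principle and local parabolic regularity bound $\psi$ in every $C^i([0,\vartheta]\times\overline B_{R/4})$. Let $\bar m$ be the time average of $m$ over $(\vartheta/2,\vartheta)$. By monotonicity, and by testing the equation for $h$ with a fixed cutoff in $x$,
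\begin{equation}\label{mbar}
 0\le m(t)\le\bar m\quad\text{for }t<\vartheta/2,\qquad\int_{B_{R/2}}\bar m\le C.
\end{equation}

Fix a finite union $\Omega'$ of dyadic cubes and an open set $\Omega''$ with $\Omega'\Subset\Omega''\Subset\{a>0\}$. Write $\psi=h_0-t\,b(t,x)$. The functions $b$ are bounded in every $C^i$, and $b(0,\cdot)=a-\Delta h_0-2h_0\to a$ smoothly. In particular $\psi_t\le-c$ on $[0,c]\times\Omega''$. For $x\in\Omega''$, let $\tau(x)>0$ be the unique zero of $\psi(\cdot,x)$ in $[0,c]$. Then $\tau\to0$ uniformly. Since $h\ge\psi$,
\begin{equation}\label{mzero}
 h>0\text{ and }m=0\qquad\text{for }t<\tau(x),\ x\in\Omega''.
\end{equation}
By the inverse function theorem, $\tau(x)=\Theta(h_0(x),x)$, where $\Theta(0,\cdot)=0$ and $\Theta$ has uniformly bounded derivatives. Moreover $\tau$ is comparable to $h_0$. Thus \eqref{derh} gives
\begin{equation}\label{dertau}
 |D^i\tau|\le C\tau^{99/100},\qquad|D^i\log\tau|\le C\tau^{-1/100},\qquad1\le i\le3.
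\end{equation}
In particular, $\tau/\tau(x)\to1$ on $B(x,5\tau(x)^{1/20})$, uniformly for $x\in\Omega'$.

\sub{The impact is tilted at most points.}
We have $\log\tau=\log h_0-\log b(\tau,\cdot)$, and $b(\tau,\cdot)\to a$ in $C^2(\Omega'')$. By \eqref{LY2} and \eqref{profile},
\[
 \Delta\log\tau\ge1\qquad\text{wherever }|\nabla\log\tau|\le1 .
\]
Let $E=\{x\in\Omega':|\nabla\log\tau|\le\tau^{1/10}\}$. Take $x\in E$ and $r=\tau(x)^{1/20}$. By \eqref{dertau}, there is an index $i$ with $\de_i^2\log\tau\ge1/(2N)$ throughout $B(x,5r)$. On $E\cap B(x,5r)$ we have $|\de_i\log\tau|\le2r^2$. Integration along lines gives $|E\cap B(x,5r)|\le Cr^{N+1}$. Vitali's covering lemma then yields $|E|\le C\sup\tau^{1/20}\to0$.

Partition $\Omega'$ into maximal dyadic cubes $S$ whose side $\ell$ satisfies $\ell\le\inf_S\tau^{1/4}$. By the slow variation of $\tau$, $\ell$ is comparable to $\tau^{1/4}$ on the concentric cube $3S$. Fix $L>1$, and call $S$ \emph{good} if $S\not\subset E$ and $\int_{3S}\bar m\le L|S|$. By \eqref{mbar} and the weak type maximal inequality, the other cubes have total measure at most $o(1)+C/L$. We shall prove that, uniformly over good cubes,
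\begin{equation}\label{cube}
 \int_0^\sigma\!\!\int_S|\nabla h_t|^2\ge\Big(\frac12-o(1)\Big)\int_Sa^2 .
\end{equation}
The lemma follows by summing, letting $L\to\infty$, and exhausting $\{a>0\}$ by sets $\Omega'$.

\sub{Rescaling at the front.}
To prove \eqref{cube}, consider any sequence of good cubes. Choose $x_0\in S\setminus E$, and put $\tau_0=\tau(x_0)$ and $\eps=|\nabla\tau(x_0)|$. Then $\tau_0^{11/10}\le\eps\le C\tau_0^{99/100}$. Along a subsequence, $a(x_0)\to a_0>0$ and, by \eqref{dertau},
\begin{equation}\label{scales}
 \frac\eps\ell\to0,\quad\frac{\tau_0}{\eps^2}\to\infty,\quad\frac{\tau_0}{\ell^2}\to0,\qquad
 \frac{\nabla\tau}\eps\to\mathbf n,\quad\Delta\tau\to0\quad\text{uniformly on }3S,
\end{equation}
where $\mathbf n$ is a unit vector. Let $y$ be the coordinate that maps $S$ onto the unit cube $S_1$ by translation and dilation, and set
\[
 s=\frac{\tau(x)-t}{\eps^2},\qquad p(s,y)=\frac{P(t,x)}{\eps^2}.
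\]
Note that $\psi/\eps^2\to a_0s$, uniformly for bounded $s$ and $x\in3S$.

We first bound $p$ from above, for $s\ge-1$. By comparison,
\[
 P(t,x)\le C\int_0^t\!\!\int_{B_{R/2}}K(t-t',x-x')\,m(t',x')\,dx'dt'.
\]
For $x\in S$, the points $x'\notin3S$ contribute at most $C\ell^{-N}e^{-c\ell^2/\tau_0}=o(\eps^2)$. For $x'\in3S$, \eqref{mzero} restricts the integral to $t'\ge\tau(x')\ge\tau(x)-2\eps|x-x'|$. We substitute $t-t'=\eps^2\theta$ and $x-x'=\eps z$, and average over $x\in S$. This gives
\begin{equation}\label{upper}
 \int_{S_1}p(s,y)\,dy\le CL\,k(s)+o(1),\qquad
 k(s)=\iint_{\theta>0,\ \theta+s\le2|z|}K(\theta,z)\,dz\,d\theta .
\end{equation}
By Gaussian decay, $k$ is finite and decreases to zero as $s\to+\infty$.

Next we bound $p$ from below. Fix $\eta\in(0,1)$ and $\bar x\in S$. In the region $|x-\bar x|<\ell$, $0<t<\tau(x)+\eps^2$, consider
\[
 \underline P=a_0\eps^2\Big[(1-\eta)e^{-(1+\eta)(s+1)}-\eta-\frac{|x-\bar x|^2+2Nt}{\ell^2}\Big].
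\]
This is a subsolution of the heat equation, because \eqref{scales} gives
\[
 \eps^2(\de_t-\Delta)e^{-(1+\eta)s}=(1+\eta)(-\eta+o(1))\,e^{-(1+\eta)s}.
\]
On the initial and lateral boundaries, $\underline P\le0\le P$. On the remaining boundary $s=-1$, the constraint $h\ge0$ gives $P\ge-\psi\ge\underline P$. Since $P$ is a continuous supersolution, $P\ge\underline P$ in the whole region. We evaluate at $x=\bar x$ and use that $\eta$ is arbitrary. The result is
\begin{equation}\label{lower}
 p\ge a_0e^{-s-1}-o(1),\qquad\text{uniformly for bounded }s\ge-1\text{ and }y\in S_1 .
\end{equation}
Hence $h/\eps^2\ge a_0(s+e^{-s-1})-o(1)$, and $s+e^{-s-1}>0$ for $s>-1$. Together with \eqref{mzero} and admissibility, this shows that, for each $\eta>0$, eventually $m=0$ on $\{s>-1+\eta,\ x\in S\}$.

\sub{Passage to the limit.}
In the new variables, $\eps\nabla_x$ becomes $\cD=(\eps/\ell)\nabla_y+(\nabla\tau/\eps)\de_s$. The equation $\cL P=0$ reads
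\[
 p_s+\cD\cdot\cD p+2\eps^2p=0 .
\]
The operator $\cD$ is skew-adjoint. For every test function $\fhi$, \eqref{scales} gives $\cD\fhi\to\mathbf n\fhi_s$ and $\cD\cdot\cD\fhi\to\fhi_{ss}$ uniformly. By \eqref{upper}, a subsequence of $p$ converges weakly to a measure $p_\infty$ on the interior of $(-1,\infty)\times S_1$. It solves $\de_s^2p_\infty+\de_sp_\infty=0$. The decay in \eqref{upper} excludes a component constant in $s$. Therefore, by \eqref{lower},
\[
 \de_s^2p_\infty=p_\infty\ge a_0e^{-s-1}.
\]
Now $\eps\nabla h_t=-\cD p_s+\eps\nabla\psi_t$ tends to $-\mathbf n\,p_\infty$ in distributions, and $dt\,dx=\eps^2|S|\,ds\,dy$. By lower semicontinuity,
\[
 \liminf\frac1{|S|}\int_0^\sigma\!\!\int_S|\nabla h_t|^2\ge\int_{-1}^\infty a_0^2e^{-2s-2}\,ds=\frac{a_0^2}2 .
\]
This proves \eqref{cube}.
\end{proof}

\step{Step 2. Construction of the force.}
Let $B_*\Subset\Omega$ be a ball on which $u_0=-1$. Choose a decreasing sequence $(l_k)_{k\ge1}$ and balls $B_k\Subset B_*\cap\{l_{k+1}<x_1<l_k\}$. The convex set $\Omega_k=B_*\cap\{x_1>l_{k+1}\}$ contains $B_i$ for $i\le k$ and does not meet $B_i$ for $i>k$. Put $t_k=2^{-k}\min\{T,1\}$. Let $a_k$ be the profile of Step~1 for the ball $B_k$ and $\vartheta=t_k/2$, with a multiple $\alpha_k\in(0,1]$ to be fixed in Step~5.

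There is a smooth function $z_k\ge0$ on $\{t\le t_k\}$, compactly supported in $(t_{k+1},t_k]\times B_k$, such that
\begin{equation}\label{zk}
 z_k(t_k)=0,\qquad\de_tz_k(t_k)=-a_k,\qquad\cP z_k\text{ vanishes to infinite order at }t=t_k .
\end{equation}
Indeed, set $b_0=0$, $b_1=-a_k$ and $b_{n+2}=\Delta b_{n+1}+\Delta b_n+b_n$. Borel's lemma gives a smooth $z$ with the required support and with $\de_t^nz(t_k)=b_n$. It satisfies \eqref{zk}. Every derivative of $a_k$ is $O(a_k^{1-1/n})$, for every $n$. Taylor's formula and Young's inequality thus give, with $\sigma=t_k-t$,
\[
 z\ge\sigma a_k-C\sigma^2a_k^{1-1/n}-C\sigma^n\ge-C_n\sigma^n\qquad\text{for all }n\ge2.
\]
A dyadic partition of unity in $\sigma$ provides a smooth $\omega(\sigma)\ge\sup_xz^-$ vanishing to infinite order at $0$. We add to $z$ the product of $\omega(t_k-t)$ and a nonnegative cutoff equal to $1$ on the support of $z$.

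We carry out this construction for $\alpha_k=1$ and then multiply by $\alpha_k$. Extend $z_k$ and $g_k=\cP z_k$ by zero for $t>t_k$. Then $g_k$ is smooth, and $\cP z_k=g_k+\delta_{t_k}\otimes a_k$ in distributions. We require $\alpha_k$ to be so small that $\|z_k\|_{C^{k+2}(\{t\le t_k\})}\le2^{-k}$, and we set
\[
 u^*=u_0+\sum_kz_k,\qquad g=-\Delta u_0-u_0+\sum_kg_k\in C^\infty(\overline Q).
\]
Thus $u^*$ undergoes a flat impact without rebound at each time $t_k$. We shall choose the $\alpha_k$ so that the following holds.

\smallskip\noindent\textbf{Claim.} \textsl{If a weak solution $u$ on $(0,T_0)$ satisfies \eqref{ineq} for $s=0$ and almost every $t$, then $u=u^*$ on some interval $[0,t^*]$ with $t^*>0$.}

\step{Step 3. Comparison with $u^*$.}
Let $u$ be as in the Claim. We first check that it is continuous, by a regularized form of the test by $Au$ used in \cite{BRSS}. Let $A_\eps=A(1+\eps A)^{-1}$. Since $|(1+\eps A)^{-1}u|\le1$, \eqref{subd} gives $\dual{\xi_{(t)},A_\eps u}\ge0$. By \eqref{weak} and the spectral theorem,
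\[
 \frac12\|A_\eps u(t)\|^2+\int_0^t\|A_\eps u\|^2
 \le\frac12\|Au_0\|^2+\int_0^t\big[\|\nabla u_t\|^2+(g+u,A_\eps u)\big]-(u_t(t),A_\eps u(t)).
\]
Hence $u\in L^\infty(0,T_0;D(A))$. As $N\le3$, interpolation gives $u\in C([0,T_0]\times\overline\Omega)$. Reducing $T_0$, we may assume $u<1$. By \eqref{subd}, $\xi$ is then a nonpositive measure in $(0,T_0)\times\Omega$, and it vanishes where $u>-1$.

Set
\[
 d=u-u^*,\qquad h=e^td,\qquad m^*=\sum_ke^{t_k}a_k\one_{\{t>t_k\}},\qquad m=\cL h+m^*\in L^\infty(0,T_0;H).
\]
By \eqref{fact}, $m_t=-e^t\xi\ge0$. The energy inequality and $u_1=0$ give $u_t(t)\to0$ in $H$ as $t\to0$, outside a null set of times. So $m(0^+)=0$ and $m\ge0$. Where $m^*>0$ we have $u^*=-1$, and hence $h\ge0$. Testing $\cL h=m-m^*$ with the negative part of $h$ and using Gronwall's lemma, we obtain $h\ge0$ everywhere.

Fix $k_0$ with $t_{k_0}<T_0$. Suppose that $h(t^*,x^*)=0$ for some $k\ge k_0$ and some $(t^*,x^*)\in(0,t_k]\times B_k$. For each $i\ge k$, $m^*$ vanishes in $(0,t_i)\times\Omega_i$, so $h$ is a supersolution of the heat equation there. The strong minimum principle first gives $h=0$ on $[0,t^*]\times B_k$. It then gives $h=0$ on $[0,t_i]\times\Omega_i$ whenever $t_i<t^*$. For such $i$ and $0\le\eta\in C_c^\infty(B_i)$, the nonnegative function $(h(t),\eta)$ vanishes at $t_i$. Its right derivative there is $(m(t_i^+)-e^{t_i}a_i,\eta)$, which must be nonnegative. Hence $m\ge m^*$ in $(0,t^*)\times\Omega$. The strong minimum principle now gives $h=0$ on $[0,t^*]\times\Omega$, and the Claim holds.

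It remains to exclude the alternative
\begin{equation}\label{alt}
 h>0\quad\text{in }(0,t_k]\times B_k\qquad\text{for every }k\ge k_0 .
\end{equation}
We assume \eqref{alt} from now on. Then $m=0$ and $\cL h=0$ in $(0,t_k)\times B_k$. So $d$ is smooth in $(0,t_k]\times B_k$ and solves $\cP d=0$ there. Moreover, for $k>k_0$, the function $e^td(t_k+t,\cdot)$ is admissible on $B_k$ for the profile $a_k$.

\step{Step 4. Relative energy.}
Consider the quadratic functional
\[
 \cF[z](t)=\frac12\big(\|z_t(t)\|^2+\|\nabla z(t)\|^2-\|z(t)\|^2\big)+\int_0^t\|\nabla z_t\|^2 .
\]
Inequality \eqref{ineq} with $s=0$ reads $\cF[u-u_0](t)\le\sum_k\int_0^t(g_k,u_t)$. Since the $z_k$ have disjoint supports,
\[
 \cF[u-u_0]=\cF[d]+\sum_k\big(\cF[d+z_k]-\cF[d]\big).
\]
For $t<t_{k_0}$ only the indices $k\ge k_0$ contribute. For $t<t_k$, the derivative of the $k$-th summand is
\[
 (\cP d,\de_tz_k)+(g_k,d_t+\de_tz_k)=(g_k,u_t).
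\]
For $t>t_k$ the summand is constant. At $t_k$ it drops by
\[
 c_k=\tfrac12\|a_k\|^2-(d_t(t_k^-),a_k).
\]
Consequently, for almost every $t<t_{k_0}$,
\begin{equation}\label{rel}
 \cF[d](t)-\sum_{t_k<t}c_k=\cF[u-u_0](t)-\sum_k\int_0^t(g_k,u_t)\le0 .
\end{equation}
Interior estimates for $\cL h=0$, together with $|d|\le2$, give
\begin{equation}\label{ck}
 \big|c_k-\tfrac12\|a_k\|^2\big|\le C_k\alpha_k\max_{[0,t_k]}\|d\|,\qquad|c_k|\le C_k\alpha_k,
\end{equation}
where $C_k$ depends neither on $u$ nor on the $\alpha_i$. We require $C_k\alpha_k\le2^{-k}$.

\step{Step 5. Choice of the amplitudes and conclusion.}
For $k\ge k_0$ put
\[
 \Sigma_k=\sum_{i>k}c_i-\int_0^{t_k}\|\nabla d_t\|^2,\qquad E_k=\Sigma_k^++\max_{[0,t_k]}\|d\| .
\]
On $(0,t_k)$, \eqref{rel} gives $\|d_t\|^2\le\|d\|^2+2\sum_{i>k}|c_i|$. By Gronwall's lemma, with an absolute constant $C$,
\begin{equation}\label{apriori}
 E_k\le C\Big(\sum_{i>k}C_i\alpha_i\Big)^{1/2}.
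\end{equation}

We next show that smallness survives each impact. For $k\ge2$ and $\eta>0$ there is $\delta_k(\eta)\in(0,\eta)$, depending on $\alpha_k$ but not on the other amplitudes, on $u$ or on $k_0$, such that
\begin{equation}\label{prop}
 k>k_0,\quad E_k\le\delta_k(\eta)\qquad\Longrightarrow\qquad E_{k-1}\le\eta .
\end{equation}
Indeed, by \eqref{rel}, for almost every $t\in(t_k,t_{k-1})$,
\begin{equation}\label{window}
 \|d_t(t)\|^2+\|\nabla d(t)\|^2\le\|d(t)\|^2+2\Big(\Sigma_k+c_k-\int_{t_k}^t\|\nabla d_t\|^2\Big).
\end{equation}
In particular $\|\nabla d\|\le C$ on this interval. Fix a small $\sigma>0$. If $E_k$ is small enough, Lemma~\ref{lem:tilt} applied to $e^td(t_k+t,\cdot)$ yields
\[
 \int_{t_k}^{t_k+\sigma}\|\nabla d_t\|^2\ge\tfrac12\|a_k\|^2-C\sqrt\sigma .
\]
We may also assume $E_k\le\sigma$. Then \eqref{ck} and \eqref{window} give
\[
 \Sigma_{k-1}\le C\sqrt\sigma,\qquad
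 \|d_t\|\le\|d\|+C\sigma^{1/4}+C\one_{(t_k,t_k+\sigma)}\quad\text{on }(t_k,t_{k-1}).
\]
By Gronwall's lemma, $E_{k-1}\le C\sigma^{1/4}$. This proves \eqref{prop}.

The number $\eta_k=\delta_k\circ\delta_{k-1}\circ\dots\circ\delta_2(1/k)$ depends only on $\alpha_2,\dots,\alpha_k$. The right hand side of \eqref{apriori} depends only on the later amplitudes. We can therefore choose the $\alpha_i$ recursively, so small that this right hand side is at most $\eta_k$ for every $k\ge2$. This fixes $g$, independently of $u$ and $T_0$. Iterating \eqref{prop}, we obtain $E_{k_0}\le1/k$ for every $k>k_0$. Hence $d=0$ on $[0,t_{k_0}]$, which contradicts \eqref{alt}. The Claim is proved.

Finally, the computation of Step~4 with $d=0$ shows that every solution covered by the Claim satisfies
\[
 \cE(u(t),u_t(t))+\int_0^t\|\nabla u_t\|^2=\cE(u_0,0)+\int_0^t(g,u_t)-\frac12\sum_{t_k<t}\|a_k\|^2
\]
for almost every small $t>0$. The last sum is positive, which proves (a). Combining this identity, at a suitable small time $s$, with \eqref{ineq} on $[s,t]$ proves (b).\qed

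\begin{osse}
The condition $j(\pm1)=+\infty$ is also necessary for \eqref{equal} to hold for all weak solutions and all data. Suppose, say, that $j(-1)<\infty$. Take $u_0\in C_c^\infty(\Omega)$ with $-1\le u_0\le0$ and $u_0=-1$ on a ball, and take a nonzero $u_1\le0$ supported in that ball. Let $u$ be the solution of Theorem~\ref{teo:old} with data $(u_0,0)$. It is also a weak solution with data $(u_0,u_1)$. Indeed, \eqref{weak} changes by $(u_1,\fhi(0))$, and $(u_1,z(0)-u_0)\le0$ whenever $|z|\le1$. This solution loses at least the energy $\frac12\|u_1\|^2$.
\end{osse}

\begin{osse}
In Theorem~\ref{teo:neg}, the restriction $N\le3$ serves only to make $u$ continuous, and thereby to keep it off the upper obstacle for a short time. The value $\lambda=1$ gives \eqref{fact}, and with it the maximum principle. We do not know whether the same nonexistence result holds for $N\ge4$, for the other values of $\lambda$, or for the logarithmic potential. Theorem~\ref{teo:pos} has none of these restrictions.
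\end{osse}

\end{document}
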